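# Complete two-loop electroweak logarithms for diphoton production in association with a vector boson

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electroweak corrections to $\gamma\gamma\gamma$, $\gamma\gamma W$ and $\gamma\gamma Z$ production grow with $L=\ln(s/M_W^2)$ and become large in the tails used to constrain anomalous gauge couplings. They are known exactly at one loop, while at two loops only the $L^4$ and $L^3$ terms are available. We determine all two-loop logarithms of the amplitudes, including $L^2$ and $L$, in terms of known tree-level and one-loop quantities. The same ingredients fix the four highest logarithms at every order. The single logarithm requires the two-loop rapidity anomalous dimension of the broken Standard Model. We calculate it analytically for an arbitrary multiplet, with a massless photon and with the exact dependence on the $W$, $Z$, Higgs and top masses. It reproduces the known results for degenerate gauge bosons, and its $W$-exchange coefficient is less than half the degenerate value.

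## 1 Introduction

Final states with two photons and a third electroweak boson probe the quartic gauge vertices. Greiner and Schönherr [1] calculated their next-to-leading order (NLO) QCD and electroweak (EW) corrections and found EW effects of up to 30% at high energies. The QCD predictions for $\gamma\gamma\gamma$ and $\gamma\gamma W$ have since reached the next order, see [2] and the overview in [3]. One-loop EW effects of this size call for the same step on the electroweak side.

The large corrections are Sudakov logarithms [4]. At two loops the $L^4$ and $L^3$ terms are universal [5], and Lindert and Mai have automated them, including for triboson production [6]. The $L^2$ term is known for some $2\to2$ processes, such as $W$-pair production [7].

The single logarithm is harder, because it depends on the whole mass spectrum. Jantzen, Kühn, Penin and Smirnov [8] obtained it for four-fermion processes from an $SU(2)$ model with one gauge-boson mass. They pointed out that the mass gap between the photon and the weak bosons requires a non-trivial matching at exactly this order. Two-loop effective-theory matching for form factors was studied further in [9], and a full two-loop calculation of $u\bar u\to\mu^+\mu^-$ has recently appeared [10]. To our knowledge, the process-independent coefficient that carries the mass dependence has not been given for the Standard Model spectrum.

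Here we calculate this coefficient and use it to extend the $\gamma\gamma V$ amplitudes by one loop beyond [1] and by two powers of the logarithm beyond [6]. Section 2 contains the derivation. Section 3 gives the result, its checks and its application to the three processes, and Section 4 concludes.

## 2 Calculational setup

We consider $q\bar q'\to\gamma\gamma V$ for quarks of the first two generations and an on-shell $V$, with all invariants $|s_{ij}|\sim s\gg M_W^2$. We drop QCD corrections and terms suppressed by powers of $M_W/\sqrt s$. The latter include the amplitudes for longitudinal $V$.

The hypercharge and isospin couplings $a_{1,2}=g_{1,2}^2/16\pi^2$ are $\overline{\rm MS}$ couplings, and $c_w^2=1-s_w^2=a_2/(a_1+a_2)$. Masses are renormalised on shell, and the top quark is the only massive fermion. We write $d=4-2\epsilon$, $\ell_a=\ln(\mu^2/M_a^2)$ and $Q=T_3+Y$. The boson $a$ couples through $g_2\tau_a$, where

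$$
\tau_{1,2}=T_{1,2},\qquad \tau_Z=\frac{T_3-s_w^2Q}{c_w},\qquad \tau_\gamma=s_wQ .
$$

For $N=Z,\gamma$ we set $u_Z=c_w$, $u_\gamma=s_w$, $r_N=M_N^2/M_W^2$ and

$$
C=\mathbf T^2-T_3^2,\qquad \omega_N=u_N^2\,C,\qquad \eta_N=u_N\tau_NT_3 . \tag{2.1}
$$

These obey $\sum_Nu_N\tau_N=T_3$, $\sum_N\omega_N=C$ and $\sum_N\eta_N=T_3^2$.

### 2.1 Factorisation

Let $\mathcal M$ be the amplitude after $\overline{\rm MS}$ subtraction of the infrared poles of the low-energy theory, which is QED with the light fermions. We start from the factorisation formula of soft-collinear effective theory [11–13],

$$
\mathcal M=\mathcal J\,\exp\Big(\sum_iK_i\ln\frac{2E_i}{\mu}\Big)\,\mathcal S\,\mathcal H . \tag{2.2}
$$

The hard function $\mathcal H$ is the subtracted amplitude of the massless, unbroken theory. The soft matrix $\mathcal S$ depends on the masses and on the directions of the particles. The collinear factor $\mathcal J$ depends on the masses and maps gauge eigenstates to physical particles. Neither $\mathcal S$ nor $\mathcal J$ depends on the energies $E_i$.

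The rapidity anomalous dimension

$$
K=a_2K^{(1)}+a_2^2K^{(2)}+\dots
$$

depends only on the masses and on the gauge quantum numbers of one leg. Charge conservation makes it diagonal in $T_3$. The coefficient $K^{(2)}$ is the only ingredient of the two-loop logarithms that cannot be taken from the literature.

### 2.2 Wilson lines

Since $K$ is universal, it can be extracted from two light-like Wilson lines. We use the contour $\Sigma\bar n\to0\to\Lambda n$ with $2n\cdot\bar n=1$. Its expectation value $W$ depends on $R=\Lambda\Sigma$, and the finite lengths regulate the rapidity divergences.

Modes that resolve the end of one segment see the other as infinite and form a collinear function, which also contains the gauge dependence of the open end. Thus $W$ factorises as in (2.2), with no hard function and with $R$ playing the role of $4E_1E_2$. This gives

$$
K=\lim_{R\to\infty}\frac{d\ln W}{d\ln R}. \tag{2.3}
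$$

We give the photon a small mass $M_\gamma$ through a Stueckelberg term for the hypercharge field, which preserves gauge invariance. The QED contribution is subtracted in Section 2.4. We work in 't Hooft–Feynman gauge and in position space, following the massless calculations of [14].

With $N_\epsilon=(\mu^2e^{\gamma_E})^\epsilon$, define

$$
G_a(t)=N_\epsilon\int_0^\infty d\xi\,\xi^{\epsilon-1}e^{-\xi M_a^2-t/4\xi},\qquad \rho_a=-G_a',\qquad H_a=G_a(0)-G_a . \tag{2.4}
$$

An exchange between $\lambda n$ and $\sigma\bar n$ gives $-2a_2\rho_a(\lambda\sigma)\,d\lambda\,d\sigma$ times its charge factor. Exchanges along one segment vanish because $n^2=\bar n^2=0$. The one-loop term is therefore $-2\sum_a\tau_a^2G_a(0)$, which after subtraction becomes

$$
K^{(1)}=-2C\,\ell_W-2\sum_N\tau_N^2\ell_N . \tag{2.5}
$$

At two loops there are ladders, crossed ladders, graphs with a three-boson vertex, and self-energy insertions. Taking the logarithm subtracts $\tau_a^2\tau_b^2$ from the ladder factor $\tau_b\tau_a\tau_a\tau_b$ and from the crossed factor $\tau_b\tau_a\tau_b\tau_a$.

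In a vertex graph, let $a$ and $b$ attach to one segment at $\lambda_1<\lambda_2$, and let $c$ attach to the other. Its factor is $if^{abc}\tau_b\tau_a\tau_c$, with $f^{12N}=u_N$. The commutation relations and the identity

$$
\sum_{a=1,2}T_a\,\varphi(T_3)\,T_a=\tfrac12\sum_\pm(C\mp T_3)\,\varphi(T_3\pm1)
$$

give the factors in Table 1.

| Graph | Bosons | Factor in $\ln W$ |
|---|---|---|
| ladder (inner, outer) | $(N,W)$ | $\omega_N-2\eta_N$ |
| | $(W,W)$ | $-\sum_N(\omega_N-2\eta_N)$ |
| crossed ladder | $(N,W)$ and $(W,N)$, each | $-\eta_N$ |
| | $(W,W)$ | $-\sum_N(\omega_N-\eta_N)$ |
| vertex $(a,b,c)$ | $(N,W,W)$ | $\omega_N-\eta_N$ |
| | $(W,N,W)$ and $(W,W,N)$, each | $\eta_N$ |

*Table 1: Non-vanishing charge factors, summed over the two $W$ fields.*

In the double exchanges we integrate over the two attachments nearest the cusp. The ladder with inner boson $a$ and the crossed ladder then contribute to $K^{(2)}$ with the weights

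$$
4\int_0^\infty\frac{dt}{t}H_aG_b\qquad\text{and}\qquad 4\int_0^R\frac{dt}{t}H_aH_b . \tag{2.6}
$$

The second weight grows like $\ln R$. This growth must cancel against the vertex graphs.

Contracting the three-boson vertex with $n,n,\bar n$ leaves only derivatives along $n$. A vertex graph and its mirror image together have the weight

$$
-g_2^4\int_0^\Sigma d\sigma\int_{0<\lambda_1<\lambda_2<\Lambda}d\lambda_1d\lambda_2\,(\partial_{\lambda_1}-\partial_{\lambda_2})\int\frac{d^3\xi}{(4\pi)^dU^{d/2}}\,e^{-\sum\xi_iM_i^2-\nu\sigma[w\lambda_2+(1-w)\lambda_1]},
$$

where $U=\xi_a\xi_b+\xi_b\xi_c+\xi_c\xi_a$, $w=\xi_a/(\xi_a+\xi_b)$ and $\nu=(\xi_a+\xi_b)/4U$. Applying $d/d\ln R=\Sigma\partial_\Sigma$ to the line integrals gives

$$
\frac{2w-1}{\nu w}\Big[1-e^{-\nu R}-\frac{e^{-w\nu R}-e^{-\nu R}}{1-w}\Big]=\frac1\nu\Big[2-\frac{1-e^{-w\nu R}}{w}+\delta_R\Big].
$$

The remainder $\delta_R=-2e^{-w\nu R}-(2w-1)(e^{-w\nu R}-e^{-\nu R})/(1-w)$ is bounded and tends to zero pointwise. For small $\epsilon>0$ it drops out by dominated convergence. The vertex weight in $K^{(2)}$ is thus $-8P_{ab;c}+4X_{a;bc}$, with

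$$
\{P_{ab;c},\,X_{a;bc}\}=N_\epsilon^2\int d^3\xi\;U^{\epsilon-1}e^{-\sum\xi_iM_i^2}\Big\{\frac1{\xi_a+\xi_b},\ \frac{1-e^{-\xi_aR/4U}}{\xi_a}\Big\}. \tag{2.7}
$$

By Table 1, each vertex factor is opposite to the crossed factor of the pair $(b,c)$. The three classes of graphs therefore sum to

$$
4\sum_N\Big[(\omega_N-2\eta_N)\chi(r_N)-(\omega_N-\eta_N)J_{N;WW}-2\eta_NJ_{W;WN}\Big]-8\sum_N\Big[\omega_NP_{NW;W}+\eta_NP_{WW;N}\Big], \tag{2.8}
$$

where

$$
\chi(r_N)=\int_0^\infty\frac{dt}t(H_N-H_W)G_W,\qquad J_{a;bc}=\lim_{R\to\infty}\Big[\int_0^R\frac{dt}tH_bH_c-X_{a;bc}\Big].
$$

### 2.3 Non-abelian integrals

We first show that the limit defining $J$ exists. Both terms contain the measure $N_\epsilon^2\,d\xi_b\,d\xi_c\,(\xi_b\xi_c)^{\epsilon-1}e^{-\xi_bM_b^2-\xi_cM_c^2}$. Put $A=R/4(\xi_b+\xi_c)$, $h=\xi_b\xi_c/(\xi_b+\xi_c)$ and $\xi_a=hx$. Up to terms that vanish at large $R$, the first term multiplies this measure by $\ln A+\gamma_E$. The second multiplies it by

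$$
\int_0^\infty\frac{dx}x\big(1-e^{-Ax/(1+x)}\big)\phi(x)\;\to\;\ln A+\gamma_E-\int_0^\infty dx\,\ln x\;\phi'(x),
$$

with $\phi=(1+x)^{\epsilon-1}e^{-xhM_a^2}$. Hence $\ln R$ cancels for arbitrary masses.

For $M_a=0$ the last integral equals $\psi(1-\epsilon)-\psi(1)$, and the measure integrates to $G_b(0)G_c(0)$. The derivative $\partial J/\partial M_a^2$ is finite at $\epsilon=0$. By (2.7) it is the two-dimensional vacuum integral

$$
S(M_a^2,M_b^2,M_c^2)=\int\frac{d^3\xi}{U}e^{-\sum\xi_iM_i^2}=\frac14\int_0^\infty dt\,G_aG_bG_c .
$$

Using $\partial\rho_a/\partial M_a^2=-G_a/4$, we obtain

$$
\begin{aligned}
J_{a;bc}&=-\zeta_2\Big(\frac1\epsilon+\ell_b+\ell_c\Big)-\zeta_3+j_{a;bc},\\
j_{a;bc}&=\int_0^{M_a^2}dx\,S(x,M_b^2,M_c^2)=\int_0^\infty dt\Big(\frac1t-\rho_a\Big)G_bG_c .
\end{aligned}\tag{2.9}
$$

The remaining integrals are finite, so we set $\epsilon=0$, $M_W=1$ and $r=r_N$. For $r=4\sin^2(\theta/2)$ it is known that $S(r,1,1)=2\,\mathrm{Cl}_2(\theta)/\sin\theta$ [15]. Since $dr=2\sin\theta\,d\theta$,

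$$
j_{N;WW}=4\big[\zeta_3-\mathrm{Cl}_3(\theta)\big],\qquad \mathrm{Cl}_3(\theta)=\sum_{k\ge1}\frac{\cos k\theta}{k^3}. \tag{2.10}
$$

For the ladder we have $H_N-H_W=G_W-G_N-\ln r$. Two propagators of squared masses $x$ and $1$ satisfy $\frac14\int dt\,G_xG_1=\ln x/(x-1)$, so

$$
r\chi'(r)=\int_0^\infty dt\Big(\rho_N-\frac1t\Big)G_W=-\int_0^r\frac{\ln x\,dx}{x-1}=\mathrm{Li}_2(1-r)-\zeta_2 .
$$

With $\chi(1)=0$ this integrates to

$$
\chi(r)=2\zeta_3-2\,\mathrm{Li}_3(r)+\ln r\;\mathrm{Li}_2(r), \tag{2.11}
$$

which is real for all $r>0$.

The last integral follows from a total derivative. By (2.9),

$$
j_{N;WW}+2j_{W;WN}=\lim_{t_0\to0}\Big[\int_{t_0}^\infty\frac{dt}t\big(G_W^2+2G_WG_N\big)-G_N(t_0)G_W^2(t_0)\Big].
$$

Let $l_0=-\ln(e^{2\gamma_E}t_0/4)$, so that $G_W(t_0)\to l_0$ and $G_N(t_0)\to l_0-\ln r$. The Mellin transforms $\int\frac{dt}{t}(t/4)^y$ of $G_W$ and $G_W^2$ are $\Gamma(y)^2$ and $\Gamma(y)^4/\Gamma(2y)$. Expanding them at $y=0$ gives

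$$
\int_{t_0}^\infty\frac{dt}tG_W\to\frac{l_0^2}2+\zeta_2,\qquad\int_{t_0}^\infty\frac{dt}tG_W^2\to\frac{l_0^3}3+\frac83\zeta_3 .
$$

We eliminate the integral of $G_WG_N$ in favour of $\chi$. All powers of $l_0$ cancel, leaving

$$
j_{N;WW}+2j_{W;WN}=8\zeta_3-2\zeta_2\ln r-2\chi(r). \tag{2.12}
$$

With (2.9)–(2.12), the first sum in (2.8) becomes

$$
4\zeta_2\Big(\frac1\epsilon+2\ell_W\Big)\mathbf T^2+4\sum_N\big[\omega_Nf_1(r_N)+\eta_Nf_2(r_N)\big], \tag{2.13}
$$

where

$$
f_1(r)=\chi(r)-3\zeta_3+4\,\mathrm{Cl}_3(\theta),\qquad f_2(r)=\zeta_3-8\,\mathrm{Cl}_3(\theta). \tag{2.14}
$$

Both functions are finite for a massless photon: $f_1(0)=3\zeta_3$ and $f_2(0)=-7\zeta_3$.

### 2.4 Self-energies and the photon

The one-loop integral can be written over the squared transverse momentum $v$,

$$
G_a(0)=\int_v\frac1{v+M_a^2},\qquad\int_v\equiv\frac{N_\epsilon}{\Gamma(1-\epsilon)}\int_0^\infty dv\,v^{-\epsilon}.
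$$

This relation is linear in the propagator and so extends to self-energy insertions. Their longitudinal parts are total derivatives along both segments and do not contribute to (2.3). If the inverse transverse propagator is $(v+M_a^2)\delta_{ab}+a_2\Pi_{ab}(v)$, the contribution to $K^{(2)}$ is

$$
2\sum_{a,b}\tau_a\tau_b\int_v\frac{\Pi_{ab}(v)}{(v+M_a^2)(v+M_b^2)} . \tag{2.15}
$$

With $\Delta=wM_a^2+(1-w)M_b^2+w(1-w)v$, define

$$
\{B_{ab},F_{ab}\}=N_\epsilon\Gamma(\epsilon)\int_0^1dw\,\Delta^{-\epsilon}\,\{1,\ (1-2w)\,\partial_w\Delta\},
$$

together with $F^{\rm g}=(d-2)F-8vB$ and $F^{\rm f}=vB-F$. Schwinger parameters show that $P_{ab;c}=\int_vB_{ab}/(v+M_c^2)$. The second sum in (2.8) therefore has the form (2.15), with

$$
\delta\Pi_{WW}=-4(v+M_W^2)\sum_Nu_N^2B_{WN},\qquad\delta\Pi_{NN'}=-2u_Nu_{N'}(2v+M_N^2+M_{N'}^2)B_{WW}.
$$

These are exactly the pinch terms that convert the 't Hooft–Feynman self-energies into those of the pinch technique, or equivalently of the background-field Feynman gauge [16]. Up to constants removed by $W$ and $Z$ mass renormalisation, the latter are

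$$
\begin{aligned}
\Pi_{WW}={}&\sum_Nu_N^2F^{\rm g}_{WN}+\tfrac14(F_{WZ}+F_{WH})+\tfrac92F^{\rm f}_{00}+\tfrac32\big(F^{\rm f}_{t0}+m_t^2B_{t0}\big)\\
&-M_W^2\big[B_{WH}+(4c_w^2-3+c_w^{-2})B_{WZ}+4s_w^2B_{W\gamma}\big],\\[4pt]
\Pi_{NN'}={}&u_Nu_{N'}F^{\rm g}_{WW}+\tau^\phi_N\tau^\phi_{N'}F_{WW}+\sum_f\tau_N^f\tau_{N'}^fF^{\rm f}_{ff}\\
&+\delta_{NZ}\delta_{N'Z}\Big[c_w^{-2}\big(\tfrac14F_{ZH}-M_Z^2B_{ZH}+\tfrac32m_t^2B_{tt}\big)-2M_Z^2B_{WW}\Big].
\end{aligned}\tag{2.16}
$$

Here $\phi$ is the charged Goldstone boson, with $T_3=\frac12$ and $Q=1$. The sum runs over all chiral fermions and their colours.

After coupling renormalisation, each of $F$, $F^{\rm g}$ and $F^{\rm f}$ behaves at large $v$ as

$$
\frac v\epsilon\Big[\big(1-\tfrac12\zeta_2\epsilon^2\big)\Big(\frac{\mu^2}v\Big)^{\epsilon}(p_0+p_1\epsilon+p_2\epsilon^2+\dots)-p_0\Big].
$$

The coefficients $(p_0,p_1,p_2)$ are, respectively,

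$$
\big(\tfrac13,\tfrac89,\tfrac{52}{27}\big),\qquad\big(-\tfrac{22}3,-\tfrac{134}9,-\tfrac{808}{27}\big),\qquad\big(\tfrac23,\tfrac{10}9,\tfrac{56}{27}\big).
$$

Split the integral in (2.15) at a large value $v_0$. Below $v_0$ we may set $\epsilon=0$. The part above $v_0$ equals pure poles plus

$$
\tfrac12p_0\ln^2\frac{\mu^2}{v_0}+p_1\ln\frac{\mu^2}{v_0}+\tfrac12p_2 .
$$

The subtracted integral is therefore $\mathrm{fp}\!\int_0^\infty dv+\frac12p_2$. The symbol fp means that a divergent end is cut off at $v_0$ and all positive powers of $\ln(v_0/\mu^2)$ are discarded.

At large $v$, (2.16) reduces to $F^{\rm g}+\frac12F+6F^{\rm f}$ for isospin and to $(s_w^2/c_w^2)(\frac12F+10F^{\rm f})$ for hypercharge. The $p_2$ terms thus add $-\frac{446}{27}\mathbf T^2+\frac{586}{27}(s_w^4/c_w^4)Y^2$ to $K^{(2)}$.

It remains to subtract the same quantity calculated in low-energy QED. Let a bar denote the renormalised self-energy at $\epsilon=0$, and let $\bar\Pi^h_{\gamma\gamma}$ be its $W$ and top part. The QED coupling is $a_2s_w^2[1-a_2\bar\Pi_{\gamma\gamma}^{h\,\prime}(0)]$.

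The one-loop QED term then removes the photon term of (2.5). It also removes the logarithm $2\tau_\gamma^2\bar\Pi^{h\,\prime}_{\gamma\gamma}(0)\ell_\gamma$ that (2.15) develops as $M_\gamma\to0$. The two-loop QED term removes the light-fermion part of $\Pi_{\gamma\gamma}$, including its constant $\frac{56}{27}\cdot\frac{40}3s_w^4Q^2$. The limit $M_\gamma\to0$ is now finite, and four integrals are left:

$$
\begin{aligned}
I_V&=\mathrm{fp}\!\int_0^\infty dv\,\frac{\bar\Pi_{VV}(v)-\mathrm{Re}\,\bar\Pi_{VV}(-M_V^2)}{(v+M_V^2)^2}\qquad(V=W,Z),\\
I_{\gamma Z}&=\mathrm{fp}\!\int_0^\infty dv\,\frac{\bar\Pi_{\gamma Z}(v)}{v(v+M_Z^2)},\qquad I_\gamma=\mathrm{fp}\!\int_0^\infty dv\,\frac{\bar\Pi^h_{\gamma\gamma}(v)}{v^2}.
\end{aligned}\tag{2.17}
$$

### 2.5 Closed forms

The integrals (2.17) reduce to a single function. Set $\mu=1$, call the squared masses in the loop $x$ and $y$, and put $\delta=x-y$ and $b(v)=\int_0^1dw/\Delta$. Standard one-loop reduction gives

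$$
\begin{aligned}
3\bar F&=(v+2x+2y)\bar B+\frac{\delta^2}{v}\big[\bar B(v)-\bar B(0)\big]+\tfrac23v+\text{const},\\
\bar B&=2-\tfrac12\ln xy-\tfrac12(v+2x+2y)\,b-\frac{\delta^2}{2v}\big[b(v)-b(0)\big],
\end{aligned}
$$

and $\bar F^{\rm g}=2\bar F-8v\bar B-\frac23v$. The constant matters only for $x=y$, where $\bar F(0)=0$ fixes it.

Now use $\int dv\,b/(v+z)=S(x,y,z)$, its limit at small $z$, and $\mathrm{fp}\!\int dv\,b=\ln x\ln y$. We find

$$
\Phi(z)\equiv\mathrm{fp}\!\int_0^\infty\frac{\bar B\,dv}{v+z}=-2\ln z+\frac{\ln z\ln xy-\ln x\ln y}{2}+\frac{[(z-x-y)^2-4xy]\,S-\delta\,D(z)}{2z}, \tag{2.18}
$$

where

$$
D(z)=\tfrac12\ln\frac xy\,\ln\frac{xy}{z^2}+\mathrm{Li}_2\Big(1-\frac yx\Big)-\mathrm{Li}_2\Big(1-\frac xy\Big).
$$

Its derivative and the limit $\Phi_0=\lim_{z\to0}[\Phi+\bar B(0)\ln z]$ are

$$
\begin{aligned}
\Phi'&=\frac{\ln z-2}z+\frac{[z(x+y)-\delta^2]S+\delta D(z)}{2z^2},\\
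\Phi_0&=-1-\frac{\ln xy+\ln x\ln y}2-\frac{x+y}{2\delta}\Big[\ln\frac xy+D(1)\Big].
\end{aligned}
$$

Let $\langle\,\cdot\,\rangle$ denote the first operation in (2.17), with $M_V^2=z$. Partial fractions give

$$
\begin{gathered}
\langle v\rangle=-\ln z,\qquad\langle\bar B\rangle=-\Phi'-\frac{\mathrm{Re}\,\bar B(-z)}z,\qquad\langle v\bar B\rangle=\Phi-z\langle\bar B\rangle,\\
\Big\langle\frac{\bar B-\bar B(0)}v\Big\rangle=\frac{\Theta-\langle\bar B\rangle}z,\qquad\Theta\equiv\int_0^\infty dv\,\frac{\bar B-\bar B(0)}{v(v+z)}=\frac{\Phi_0-\Phi-\bar B(0)\ln z}z .
\end{gathered}\tag{2.19}
$$

The integral $I_{\gamma Z}$ needs only $\Phi$ and $\Theta$, and $I_\gamma$ needs their limits at $z\to0$. Massless loops follow as limits. In every case with three non-zero masses two of them coincide, so the formula for $S$ quoted above (2.10) suffices.

## 3 Results

Collecting (2.5), (2.13) and Section 2.4, the rapidity anomalous dimension of the Standard Model is given by $K^{(1)}=-2C\ell_W-2\tau_Z^2\ell_Z$ and

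$$
\boxed{\begin{aligned}
K^{(2)}={}&2C\,I_W+2\tau_Z^2I_Z+4\tau_Z\tau_\gamma I_{\gamma Z}+2\tau_\gamma^2I_\gamma\\
&+\Big(8\zeta_2\ell_W-\frac{446}{27}\Big)\mathbf T^2+\frac{586}{27}\frac{s_w^4}{c_w^4}Y^2-\frac{2240}{81}s_w^4Q^2\\
&+4C\big[c_w^2f_1(r_Z)+3\zeta_3s_w^2\big]+4T_3(T_3-s_w^2Q)f_2(r_Z)-28\zeta_3s_w^2\,T_3Q .
\end{aligned}}\tag{3.1}
$$

It holds for any multiplet. In $K^{(2)}$ one may set $c_w=M_W/M_Z$. We have checked it in four ways.

*Scale dependence.* Differentiating with the coefficients $p_0$ and $p_1$ gives

$$
\frac{dK}{d\ln\mu}=-\gamma_{\rm cusp}^{[2]}\mathbf T^2-\gamma_{\rm cusp}^{[1]}Y^2+\gamma_{\rm cusp}^{\rm QED}Q^2,
$$

with

$$
\gamma^{[2]}_{\rm cusp}=4a_2+4a_2^2\Big(\frac{70}9-4\zeta_2\Big),\qquad\gamma^{[1]}_{\rm cusp}=4a_1-\frac{416}9a_1^2 . \tag{3.2}
$$

These are the known cusp anomalous dimensions, as (2.2) requires.

*Degenerate masses.* Take a doublet with $s_w=0$ and $M_H=M_Z=M_W=\mu=1$, and omit the fermion loops. Then $\bar\Pi=(\frac13-\frac{43}6v)\bar B-\frac v9$, $\Phi=-\frac32S$ and $\langle\bar B\rangle=\pi/\sqrt3-S$, with $S=4\,\mathrm{Cl}_2(\pi/3)/\sqrt3$. Also $p_2=-\frac{782}{27}$ and $f_1(1)=f_2(1)=-\frac53\zeta_3$. Hence

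$$
K^{(2)}=-\frac{391}{18}-5\zeta_3+\frac{15}4\sqrt3\,\pi+\frac{13}2\sqrt3\,\mathrm{Cl}_2\Big(\frac\pi3\Big).
$$

Massless fermions add $(\frac{112}{27}+\frac49\pi^2)C_FT_Fn_f$. These expressions are Eqs. (21) and (20) of [8], which were obtained there from the full form factor.

*Light Higgs boson.* For $M_H\to0$ in the same model, the Higgs loop has $\langle\bar B\rangle=-\zeta_2$ and $\langle\bar F\rangle=-(1+\zeta_2)/3$. This shifts $K^{(2)}$ by

$$
-\frac18+\frac{11}{48}\pi^2+\frac38\sqrt3\,\pi-\frac54\sqrt3\,\mathrm{Cl}_2\Big(\frac\pi3\Big),
$$

which is the difference between Eqs. (12) and (11) of [8].

*Massless neutral bosons.* Planar $\mathcal N=4$ Yang–Mills theory on the Coulomb branch realises the case $r_N=0$, $\eta_N=0$. Its background-field self-energy vanishes, and $a_2^2\omega_N$ becomes $\hat g^4/4$, with $\hat g^2=g^2N_c/16\pi^2$. Each pair of adjacent legs receives a single logarithm with coefficient $f_1(0)\hat g^4$ from (2.13) and $-\zeta_3\hat g^4$ from the hard function. The sum $2\zeta_3\hat g^4$ equals the known coefficient $-\frac12\tilde{\mathcal G}_0$, where $\tilde{\mathcal G}_0=-\zeta_3(2\hat g^2)^2$ [17].

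For numerical values we take $\mu=M_W$ and the masses used in [1],

$$
M_W=80.385\ \text{GeV},\quad M_Z=91.1876\ \text{GeV},\quad M_H=125\ \text{GeV},\quad m_t=173.2\ \text{GeV}.
$$

Evaluating the closed forms by hand gives

$$
\begin{gathered}
I_W=18.24,\qquad I_Z=16.08,\qquad I_{\gamma Z}=18.13\,s_w/c_w,\qquad I_\gamma=14.05\,s_w^2,\\
f_1(r_Z)=-3.095,\qquad f_2(r_Z)=-0.717 .
\end{gathered}
$$

Therefore

$$
K^{(2)}=\kappa\,C+23.8\,T_3^2-8.1\,T_3Q-0.8\,Q^2,\qquad\kappa=13.6 . \tag{3.3}
$$

The degenerate $SU(2)$ model with twelve massless chiral doublets gives $\kappa=31.1$ instead. Most of the difference is due to the top mass. Table 2 lists the values for the legs of our processes.

| Leg | $u_L$ | $d_L$ | $u_R$ | $d_R$ | $W^\pm$ | $W^3$ | $B$ |
|---|---|---|---|---|---|---|---|
| $K^{(2)}$ | 9.7 | 11.3 | −0.3 | −0.1 | 28.5 | 27.1 | 0 |

*Table 2: Two-loop rapidity anomalous dimensions at $\mu=M_W$.*

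We now assemble the amplitudes, with all particles outgoing. In (2.2) we move the three Born couplings from $\mathcal H$ into $\mathcal J$, and the logarithms of $2E_i/\sqrt s$ into $\mathcal S$. The exponent becomes $\frac12L\sum_iK_i$.

Through two loops the hard function obeys the dipole evolution equation [18],

$$
\frac{d\mathcal H}{d\ln\mu^2}=\Big(\mathcal A\ln\frac s{\mu^2}+\mathcal B\Big)\mathcal H, \tag{3.4}
$$

where

$$
\begin{aligned}
\mathcal A&=\frac14\sum_i\big(\gamma^{[2]}_{\rm cusp}\mathbf T_i^2+\gamma^{[1]}_{\rm cusp}Y_i^2\big),\\
\mathcal B&=\frac12\sum_i\gamma_i-\frac12\sum_{i<j}\big(\gamma^{[2]}_{\rm cusp}\mathbf T_i\!\cdot\!\mathbf T_j+\gamma^{[1]}_{\rm cusp}Y_iY_j\big)\ln\frac{-s_{ij}-i0}s .
\end{aligned}
$$

The $\gamma_i$ follow from [18] and the scalar-loop terms of [19]. We use $T_Fn_f=3$ for isospin, $T_Fn_f=5$ for hypercharge, and a scalar index of $\frac12$ for both. With $c_q=a_2\mathbf T^2+a_1Y^2$,

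$$
\begin{aligned}
\gamma_q={}&-3c_q+c_q^2\Big(-\frac32+2\pi^2-24\zeta_3\Big)+a_1^2Y^2\Big(\frac{2767}{108}+\frac{41\pi^2}{12}\Big)\\
&+a_2^2\mathbf T^2\Big(-\frac{2117}{108}-\frac{19\pi^2}{12}+52\zeta_3\Big),\\
\gamma_W={}&a_2^2\Big(-\frac{1018}{27}+\frac{19\pi^2}{18}+8\zeta_3\Big),\qquad\gamma_B=0 .
\end{aligned}\tag{3.5}
$$

For the bosons, removing the Born coupling has subtracted $d\ln g/d\ln\mu$. By the abelian Ward identity this cancels all terms without an adjoint Casimir, including the Yukawa terms.

Let subscripts denote loop orders, couplings included, and write $\mathcal H=h_0+h_1+\dots$ at $\mu^2=s$. A dot denotes the operator $\frac{19}6a_2^2\partial_{a_2}-\frac{41}6a_1^2\partial_{a_1}$. To the order needed, (3.4) reads $\partial_L\mathcal H=-(\mathcal AL+\mathcal B)\mathcal H-\dot{\mathcal H}$.

At $\mu=M_W$ the one-loop rapidity exponent is $kL$, where $k=a_2\ln r_Z\sum_i\tau_{Z,i}^2$ is fixed by the physical particles. The rest of the one-loop low-scale matching is [12]

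$$
d_1=\mathcal J_1-2a_2\ln r_Z\;\mathcal J_0\sum_{i<j}\tau_{Z,i}\tau_{Z,j}\ln\frac{-s_{ij}-i0}s .
$$

Here $\mathcal J_1$ is given by the collinear functions of [12] at $\bar n\cdot p=\mu$.

Integrating the evolution equation order by order gives $\mathcal M=e^{kL}(\mathcal M_0+\mathcal M_1+\mathcal M_2+\dots)$, with $\mathcal M_0=\mathcal J_0h_0$,

$$
\mathcal M_1=-\mathcal J_0\big(\tfrac12\mathcal A_1L^2+\mathcal B_1L\big)h_0+\mathcal J_0h_1+d_1h_0, \tag{3.6}
$$

and

$$
\boxed{\begin{aligned}
\mathcal M_2={}&\frac{L^4}8\mathcal J_0\mathcal A_1^2h_0+\frac{L^3}6\mathcal J_0\big(3\mathcal A_1\mathcal B_1+\dot{\mathcal A}_1\big)h_0\\
&+\frac{L^2}2\Big[\mathcal J_0\big(\mathcal B_1^2+\dot{\mathcal B}_1-\mathcal A_2\big)h_0-\mathcal J_0\mathcal A_1h_1-d_1\mathcal A_1h_0\Big]\\
&+L\Big[a_2^2\,\Delta_{\gamma\gamma V}\mathcal M_0-\mathcal J_0\big(\mathcal B_2h_0+\mathcal B_1h_1+\dot h_1\big)-d_1\mathcal B_1h_0\Big]+\mathcal O(L^0).
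\end{aligned}}\tag{3.7}
$$

The new two-loop information enters through

$$
\Delta_{\gamma\gamma V}\mathcal M_0=\tfrac12\mathcal J_0\sum_iK_i^{(2)}h_0 .
$$

The vector $h_1$ is a massless one-loop amplitude with two quarks and three gauge bosons, built from the primitive amplitudes of [20]. Equivalently, (3.6) determines it from the NLO amplitudes of the process and its isospin partners.

Solving (3.4) with two-loop running couplings and keeping the exponential in (2.2) fixes all terms $\alpha^nL^m$ with $m\ge2n-3$. The omitted two-loop constants and three-loop anomalous dimensions first enter at $m=2n-4$.

It remains to evaluate $\Delta_{\gamma\gamma V}$. A neutral boson contributes $\kappa$ if it originates from $W^3$, and zero if it originates from $B$. Each $B$ brings one power of the quark hypercharge into the Born amplitude. For $n_0$ neutral bosons, therefore,

$$
\Delta_{\gamma\gamma V}\,\mathcal M_0=\Big[\frac12\sum_{i\ \rm charged}K_i^{(2)}+\kappa\Big(n_0-Y\frac\partial{\partial Y}\Big)\Big]\mathcal M_0 . \tag{3.8}
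$$

### 3.1 $\gamma\gamma\gamma$ production

The Born amplitude is proportional to $(T_3+Y)^3$. For all photon helicities and momenta,

$$
\Delta_{\gamma\gamma\gamma}=K_q^{(2)}+3\kappa\,\frac{T_3}Q . \tag{3.9}
$$

This equals 40.2 for $u_L$ and 72.3 for $d_L$. For right-handed quarks it is the small entry in Table 2.

At $\sqrt s=3$ TeV, with $a_2\simeq0.0027$, the contribution $2a_2^2L\Delta_{\gamma\gamma\gamma}$ to the squared amplitude is 0.4% of the Born value for $u_L$ and 0.8% for $d_L$. These figures refer to the new term alone, not to the sum of all terms in (3.7).

### 3.2 $\gamma\gamma W$ production

Every non-vanishing five-point Born amplitude has the Parke–Taylor form or its conjugate [21]. Label the up-type and down-type legs by $u$ and $d$. Summing over the positions of photon $j$ with the eikonal identity produces the factor

$$
Q_u\frac{\langle uW\rangle}{\langle uj\rangle\langle jW\rangle}+Q_d\frac{\langle Wd\rangle}{\langle Wj\rangle\langle jd\rangle}=\frac{\langle ud\rangle}{\langle uj\rangle\langle jd\rangle}\Big(z_j-\frac12+Y\Big),\qquad z_j=\frac{\langle uW\rangle\langle jd\rangle}{\langle jW\rangle\langle ud\rangle}.
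$$

With $Y=\frac16$, (3.8) gives

$$
\Delta_{\gamma\gamma W}=\frac12\Big(K^{(2)}_{u_L}+K^{(2)}_{d_L}+K^{(2)}_{W^\pm}\Big)+\kappa\sum_{j=1,2}\frac{z_j-\frac12}{z_j-\frac13}. \tag{3.10}
$$

The first term equals 24.7. For the conjugate helicities, $z_j$ is replaced by $z_j^*$. The poles in (3.10) lie on the radiation zeros of $\mathcal M_0$, so the product that enters (3.7) stays finite.

### 3.3 $\gamma\gamma Z$ production

Here the Born amplitude is proportional to $(T_3+Y)^2(c_w^2T_3-s_w^2Y)$. We find

$$
\Delta_{\gamma\gamma Z}=K_q^{(2)}+\kappa\Big(\frac{2T_3}Q+\frac{c_w^2T_3}{T_3-s_w^2Q}\Big). \tag{3.11}
$$

This equals 45.0 for $u_L$ and 64.3 for $d_L$. The right-handed values are the same as for three photons.

## 4 Conclusions

We have determined all two-loop electroweak logarithms of the high-energy amplitudes for $\gamma\gamma\gamma$, $\gamma\gamma W$ and $\gamma\gamma Z$ production, Eq. (3.7), and the four highest logarithms at every order. Within the established factorisation formula, the missing ingredient was the two-loop rapidity anomalous dimension (3.1). It consists of one-boson exchange with pinch-technique self-energies and two weight-three functions of the gauge-boson mass ratio. Since it does not depend on the process, it also replaces the equal-mass approximation in other fixed-angle Standard Model amplitudes.

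Our results concern virtual corrections to on-shell production at leading power. We have not calculated the non-logarithmic two-loop term, and we have not compared with the full four-fermion calculation of [10]. Fiducial distributions like those of [1] will also require real radiation, the leptonic decays and the convolution with parton densities.

## References

[1] N. Greiner, M. Schönherr, arXiv:1710.11514.

[2] H. Chawdhry, M. Czakon, A. Mitov, R. Poncelet, arXiv:1911.00479; S. Kallweit, V. Sotnikov, M. Wiesemann, arXiv:2010.04681.

[3] P. Garbarino, M. Grazzini, S. Kallweit, arXiv:2608.14419.

[4] A. Denner, S. Pozzorini, hep-ph/0010201.

[5] V. Fadin, L. Lipatov, A. Martin, M. Melles, hep-ph/9910338; A. Denner, M. Melles, S. Pozzorini, hep-ph/0301241; A. Denner, B. Jantzen, S. Pozzorini, hep-ph/0608326.

[6] J. M. Lindert, L. Mai, arXiv:2604.14320.

[7] J. H. Kühn, F. Metzler, A. A. Penin, S. Uccirati, arXiv:1101.2563.

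[8] B. Jantzen, J. H. Kühn, A. A. Penin, V. A. Smirnov, hep-ph/0509157.

[9] B. Assi, B. A. Kniehl, arXiv:2011.14933.

[10] J. Usovitsch, arXiv:2612.01580.

[11] J. Chiu, F. Golf, R. Kelley, A. V. Manohar, arXiv:0712.0396; J. Chiu, A. Fuhrer, R. Kelley, A. V. Manohar, arXiv:0909.0012.

[12] J. Chiu, A. Fuhrer, R. Kelley, A. V. Manohar, arXiv:0909.0947; see also A. Denner, S. Rode, arXiv:2402.10503.

[13] J. Chiu, A. Jain, D. Neill, I. Z. Rothstein, arXiv:1202.0814; T. Becher, X. Garcia i Tormo, arXiv:1305.4202.

[14] I. A. Korchemskaya, G. P. Korchemsky, Phys. Lett. B 287 (1992) 169; O. Erdoğan, G. Sterman, arXiv:1112.4564.

[15] A. I. Davydychev, J. B. Tausk, Nucl. Phys. B 397 (1993) 123; Phys. Rev. D 53 (1996) 7381.

[16] G. Degrassi, A. Sirlin, Phys. Rev. D 46 (1992) 3104; A. Denner, G. Weiglein, S. Dittmaier, hep-ph/9410338.

[17] L. F. Alday, J. M. Henn, J. Plefka, T. Schuster, arXiv:0908.0684; J. M. Henn, S. G. Naculich, H. J. Schnitzer, M. Spradlin, arXiv:1001.1358.

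[18] S. M. Aybat, L. J. Dixon, G. Sterman, hep-ph/0606254; T. Becher, M. Neubert, arXiv:0903.1126.

[19] C. Gnendiger, A. Signer, D. Stöckinger, arXiv:1404.2171.

[20] Z. Bern, L. Dixon, D. A. Kosower, hep-ph/9409393.

[21] M. L. Mangano, S. J. Parke, Phys. Rept. 200 (1991) 301.
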